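# Sharp sparsity thresholds for Laplace approximation and Bayesian model choice in generalized linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study variable selection in generalized linear models with $n$ observations, $p$ sub-Gaussian covariates and $s$ active variables. For a class of families that includes logistic regression, we prove three results.

1. For smooth priors and bounded covariates, the Laplace approximation to the log marginal likelihood has error $O(|J|^2/n)$ simultaneously for all models $J$ of size at most $q$, provided $q\log(ep/q)\le cn$. This rate is optimal.
2. If $q\log(np)=o(n)$, the posterior and the extended BIC select the true model for $s\le c\sqrt{n\log(np)}$, with coefficients as small as $C\sqrt{\log(np)/n}$. Both can fail when $s\ge C\sqrt{n\log(np)}$.
3. For Gaussian covariates this restriction on $s$ disappears.

We also prove selection consistency for Poisson regression with $s\le n^{1/2-\epsilon}$.

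## 1. Setting and previous results

Let $(x_i,y_i)$, $i\le n$, be i.i.d., with $x_i\in\mathbb R^p$ the rows of $X$. Given $x_i$, the response has density $\exp\{y\eta_i-b(\eta_i)\}$ with respect to a base measure, where $\eta_i=x_i^\top\phi^*$. Put
$$S=\operatorname{supp}\phi^*,\qquad s=|S|,\qquad \beta=\min_{j\in S}|\phi_j^*|,\qquad L=\log(np).$$
The models are the sets $J\subseteq[p]$ with $|J|\le q$, where $\max(s,1)\le q\le p$. We regard $\mathbb R^J$ as a subspace of $\mathbb R^p$ and write $|\cdot|$ for the Euclidean norm. Let
$$\ell(\phi)=\sum_i\{y_ix_i^\top\phi-b(x_i^\top\phi)\},\qquad H(\phi)=\sum_i b''(x_i^\top\phi)x_ix_i^\top .$$
Write $H_J$ for the principal submatrix, $\hat\phi_J$ for the maximum likelihood estimator (MLE) in model $J$, and $f_J$ for the prior density on $\mathbb R^J$. The marginal likelihood, its BIC approximation, and the error of its Laplace approximation are
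$$m_1(J)=\int_{\mathbb R^J}e^{\ell}f_J,\qquad m_0(J)=n^{-|J|/2}\sup_{\mathbb R^J}e^{\ell},$$
$$\Delta(J)=\log m_1(J)-\log\frac{e^{\ell(\hat\phi_J)}f_J(\hat\phi_J)(2\pi)^{|J|/2}}{\det H_J(\hat\phi_J)^{1/2}}.$$
A prior $\pi(J)$ on models gives the posterior $\Pi(J)\propto\pi(J)m_1(J)$. When $\pi(J)\propto p^{-\gamma|J|}$, maximizing $\pi(J)m_0(J)$ is the same as minimizing the extended BIC (EBIC).

**Laplace approximation.** Foygel and Drton [7] proved $\max_J|\Delta(J)|=O_P(\sqrt{L/n})$ for fixed $q$. Barber, Drton and Tan [2] obtained the uniform bound $C\sqrt{|J|^3\log^3n/n}$ when $n\gtrsim q^3\max(\log p,\log^3n)$.

For a single integral of dimension $k$, Katsevich [9] obtained the rate $k^2/n$ when $k^2\ll n$. Katsevich and Katsevich [10] expanded the log integral when $k^{r+1}\ll n^r$ for a fixed $r$, assuming derivative tensors of bounded operator norm. These two results do not address uniformity over sparse models.

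**Selection.** Let $\kappa=\limsup\log p/\log n$. For fixed $q$, the EBIC is consistent when $\gamma>1-1/(2\kappa)$ [4, 7], and so is the corresponding Bayes rule [7]. For growing models the main results are the following.

- Barber and Drton [1] proved EBIC consistency in logistic regression under $n\gtrsim q^3\log p$ and $n\beta^2\gtrsim qL$.
- Lee, Chae and Martin [11] proved consistency of an empirical-prior fractional posterior under $s^3\log p=o(n)$. Under additional design conditions they allow $n\beta^2\gtrsim\log p$.
- Li and Lu [12] have the strongest result I know for ordinary posteriors. They allow $n\beta^2\gtrsim\log p$ and require $s^2\log p=o(n)$. Their general fixed-design criterion for logistic and Poisson regression also requires $s^3=o(n\log p)$.

## 2. New results

Call a vector *sparse* if it has at most $2q$ nonzero entries. The constants in the following assumptions do not depend on $n$.

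**(A1)** For some $B\ge1$, we have $0<b''\le B$ and $|b'''|,|b''''|\le B$ on $\mathbb R$.

**(A2)** $|\phi^*|\le K$, and every sparse unit vector $u$ satisfies $E(x_1^\top u)^2\ge K^{-2}$ and $E\exp\{(x_1^\top u)^2/K^2\}\le2$.

**(A3)** With $f_\emptyset=1$, we have $\sup f_J\le e^{F|J|}$ and $|\log f_J(0)-\log f_{J'}(0)|\le F|J\triangle J'|$. For each $R$, the functions $\log f_J$ are $F_R$-Lipschitz on $\{|\phi|\le R\}$. The prior is *smooth* if their gradients are also $F_R$-Lipschitz there.

Assumption (A1) covers all nondegenerate families with bounded responses, and Gaussian responses with known variance. Products of a bounded, positive, even $C^2$ density are smooth priors. Examples are Gaussian, Student and Cauchy slabs.

**Theorem 1 (uniform Laplace approximation).** Assume (A1)–(A3), and put $\nu=\max_j n^{-1}\sum_i x_{ij}^4$.

(a) There are $c,C>0$ such that, if $q\log(ep/q)\le cn$, then with probability at least $1-Ce^{-cn}$ every model has a unique MLE and
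$$|\Delta(J)|\le C\left(\frac{\nu|J|^2}{n}+\sqrt{\frac{|J|}{n}}\right)\qquad\text{for all }|J|\le q.$$
For smooth priors the second term can be omitted. Moreover, $\nu=O(1)$ for bounded covariates, and $\nu=O_P(1)$ whenever $\log p=O(\sqrt n)$.

(b) Consider logistic regression with independent Rademacher covariates, $\phi^*=0$, a smooth prior and $q\log(ep/q)=o(n)$. There are constants $c,k_0>0$ such that, with probability tending to one, $\Delta(J)\ge c|J|^2/n$ for all $J$ with $k_0\le|J|\le q$.

Part (a) includes the misspecified models. For bounded $q$, bounded covariates and smooth priors, it replaces the rate $\sqrt{L/n}$ of [7] by $1/n$.

For selection we need a condition on the model prior.

**(M)** There are $\alpha,\Gamma>0$ such that, for large $n$ and every model $J$, with $k=|J\setminus S|$ and $k'=|S\setminus J|$,
$$\frac{\pi(J)}{\pi(S)}\le\binom pk^{-1}n^{k/2}e^{-\alpha kL+\Gamma k'L}.$$

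For the EBIC, (M) holds under the usual condition that $\gamma\ge0$ and $\gamma>1-1/(2\kappa)$. Section 7 checks this and also treats the prior $\binom p{|J|}^{-\gamma}$ of [7].

**Theorem 2 (selection).** Assume (A2), (A3), (M), $s\ge1$ and $qL=o(n)$. There are constants $c_1,C_1>0$ with the following property. Suppose that $\beta^2\ge C_1L/n$ and that one of these conditions holds:

(a) (A1) holds and $s^2\le c_1nL$;

(b) (A1) holds and $x_1$ is a centered Gaussian vector;

(c) the model is Poisson, and $s\le n^{1/2-\epsilon}$ and $qL\le n^{1-\epsilon}$ for a fixed $\epsilon>0$.

Then, for both $\tau=0$ and $\tau=1$,
$$\sum_{J\ne S,\ |J|\le q}\frac{\pi(J)m_\tau(J)}{\pi(S)m_\tau(S)}\longrightarrow0\quad\text{in probability}.$$
In particular $\Pi(S)\to1$ in probability, and the information criterion selects $S$ with probability tending to one.

The condition in (a) is sharp up to its constant. Let $\xi_i$ and $\omega_{ij}$ be independent Rademacher variables, and define the *two-group design* by
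$$x_{i1}=1,\qquad x_{i2}=\xi_i,\qquad x_{ij}=(1+\xi_i)\omega_{ij}/\sqrt2\quad(j\ge3).$$
Its entries are bounded, $Ex_1x_1^\top=I$, and it satisfies the design conditions of (A2) with an absolute constant.

**Theorem 3 (sharpness).** Consider logistic regression with the two-group design and priors satisfying (A3). Let $S=\{1,3,4,\dots,s+1\}$, and let $e_j$ denote the $j$th coordinate vector. Suppose that $|\phi^*-e_1|\to0$, $s<q$, $qL=o(n)$ and $s^2/n\to\infty$. Then there is $c>0$ such that, with probability tending to one,
$$\frac{m_\tau(S\cup\{2\})}{m_\tau(S)}\ge n^{-1/2}e^{cs^2/n},\qquad\tau=0,1.$$
Consequently, if $\pi(S\cup\{2\})/\pi(S)\ge e^{-\Gamma L}$ and $s^2\ge c^{-1}(\Gamma+1)nL$, then $\Pi(S)\to0$ in probability and the information criterion rejects $S$ with probability tending to one.

The failure occurs for every fixed $\gamma\ge0$, and it is not caused by weak signals. If the coefficients on $S\setminus\{1\}$ all equal $(L/ns)^{1/4}$ and $\phi_1^*=1$, then $|\phi^*-e_1|\to0$ while $n\beta^2/L\to\infty$.

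For polynomially growing $p$, the admissible sparsity is therefore of order exactly $\sqrt{n\log n}$ over sub-Gaussian designs. For Gaussian designs it is any $s=o(n/\log n)$. There is essentially no room beyond that, since $\beta^2\ge C_1L/n$ and $|\phi^*|\le K$ already force $sL=O(n)$.

**Scope.** As in [7], the link is canonical and $|\phi^*|$ is bounded. The papers [11, 12] are more general in some of these respects. For Poisson regression I do not prove sharpness, and the Laplace bound is improved only for fixed $q$ (see the remark in Section 4).

## 3. Preliminaries

Constants $c,C>0$ may change from line to line. They depend on $K$, the constants in (A3) and (M), and a lower bound for the function $t\mapsto\min_{[-t,t]}b''$. In Sections 4, 5.4 and 6 they may also depend on $B$. Elsewhere, $\Lambda\ge1$ denotes a changing deterministic quantity bounded by $CB^C$. Under (A1) it is simply a constant. The distinction matters only for Poisson regression.

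Put $\varepsilon_i=y_i-b'(\eta_i)$. For $z\in\mathbb R^n$,
$$\log E[e^{z^\top\varepsilon}\mid X]=\sum_i\{b(\eta_i+z_i)-b(\eta_i)-b'(\eta_i)z_i\}\le B|z|^2/2.\tag{1}$$
Let $\psi(t)=\min(t^2,|t|)$, applied coordinatewise to vectors.

**Lemma 1.** Let $\mathcal T$ be a family of $N$ sets of size at most $k\le2q$, and let $k+\log N\le d\le cn$. With probability at least $1-Ce^{-d}$, every $u\in\bigcup_{T\in\mathcal T}\mathbb R^T$ satisfies
$$\left|n^{-1}|Xu|^2-E(x_1^\top u)^2\right|\le C\sqrt{d/n}\,|u|^2,\qquad cn|u|^2\le|Xu|^2\le Cn|u|^2,\tag{2}$$
$$|\psi(Xu)|\le C\big(\sqrt n\,|u|^2+\sqrt d\,|u|\big),\tag{3}$$
$$|\varepsilon^\top Xu|\le C\sqrt{Bnd}\,|u|.\tag{4}$$

*Proof.* The unit balls (or spheres) of these subspaces have $1/4$-nets with at most $N9^k\le e^{3d}$ points in total. Bernstein's inequality on the nets gives (2), as in the standard proof of [16, Theorem 4.6.1]. Given (2), the Chernoff bound from (1) on the nets gives (4).

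For (3) we use
$$\psi(\lambda t)\le\max(\lambda,\lambda^2)\psi(t)\quad(\lambda\ge0),\qquad \psi(t+t')\le\psi(2t)+\psi(2t').$$
Put $h=\sqrt{d/n}$, and let $M$ be the supremum of $|\psi(Xu)|$ over the balls of radius $h$. Write $u=v+w$, with $v$ in the rescaled net and $|w|\le h/4$. Then $|\psi(Xu)|\le4|\psi(Xv)|+M/2$, so $M\le8\max_v|\psi(Xv)|$.

For fixed $v$, put $Z_i=x_i^\top v/h$ and $Y_i=\psi(x_i^\top v)^2/h^2=\min(h^2Z_i^4,Z_i^2)$. Then
$$Ee^{Y_i/(2K^2)}\le1+\frac{h^2}{2K^2}E\big[Z_i^4e^{Z_i^2/(2K^2)}\big]\le e^{Ch^2}.$$
Hence $\sum_iY_i\le Cd$ with probability at least $1-e^{-4d}$. A union bound gives $M\le Ch\sqrt d$, and the scaling inequality for $\psi$ gives (3) for all $u$. ∎

Lemma 1 covers all sparse vectors once $d\ge4q\log(ep/q)$.

**Lemma 2.** Suppose (2)–(4) hold for all sparse vectors and $d/n$ is sufficiently small. Then, for sparse $u,w,\phi$,
$$\sum_i(x_i^\top u)^2\min(1,|x_i^\top w|)\le Cn|u|^2\big(|w|^{2/3}+d/n\big),\tag{5}$$
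$$u^\top H(\phi)u\ge c_Rn|u|^2\qquad\text{if }|\phi|\le R.\tag{6}$$
Further, let $0<r\le1$ satisfy $Bd/n\le cr^2$, and let $T\supseteq S$ have $|T|\le2q$. Then
$$\ell(\phi^*+\delta)-\ell(\phi^*)\le-cnr|\delta|\qquad\text{for }\delta\in\mathbb R^T,\ |\delta|\ge r.\tag{7}$$

*Proof.* Take $|u|=1$. By (3), for every $t>0$,
$$\sum_i(x_i^\top u)^2\mathbf 1\{|x_i^\top u|>t\}\le t^2|\psi(Xu/t)|^2\le C(n/t^2+d).$$
The other indices contribute at most $t|Xu||Xw|\le Ctn|w|$ to (5). Taking $t=|w|^{-1/3}$ proves (5).

For (6), fix $t$ so large that the displayed sum is at most $|Xu|^2/4$. At most $CnR^2/t'^2$ indices have $|x_i^\top\phi|>t'$. For large $t'=t'(R)$, those among them with $|x_i^\top u|\le t$ contribute at most another $|Xu|^2/4$. Thus $u^\top H(\phi)u\ge\frac12|Xu|^2\min_{[-t',t']}b''$.

For $|\delta|=r$, (4) and (6) bound the left side of (7) by $C\sqrt{Bnd}\,r-cnr^2$. Concavity extends the resulting bound to $|\delta|\ge r$. ∎

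## 4. Proof of Theorem 1

We compare a truncated Gaussian with a truncated posterior through the logarithmic Sobolev inequality. Kasprzak, Giordano and Broderick [8] used this device to bound distances between posteriors and Gaussians. We also use the cancellation of the odd Taylor term, as in [9].

We need two standard facts, due to Bakry–Émery and Herbst; see [3]. Let $Q\propto e^{-V}$ on a convex set on which $\nabla^2V\succeq aI$. Then, for $P$ with a smooth positive density relative to $Q$ and for Lipschitz $\lambda$,
$$\mathrm{KL}(P\|Q)\le\frac1{2a}E_P\Big|\nabla\log\frac{dP}{dQ}\Big|^2,\qquad \log E_Qe^{\lambda}\le E_Q\lambda+\frac{\operatorname{Lip}(\lambda)^2}{2a}.$$

**Localization.** Work on the event of Lemma 1 for all sparse vectors, with $d$ a small constant times $n$. By (2) and (4), $\ell(0)\ge\ell(\phi^*)-Cn$. Together with (7) and strict concavity, this shows that every $\hat\phi_J$ exists, is unique, and has norm at most $C$.

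Fix $J$ with $k=|J|\ge1$. Put $\hat H=H_J(\hat\phi_J)$, and for $v\in\mathbb R^J$ define
$$V(v)=\ell(\hat\phi_J)-\ell(\hat\phi_J+v)=\tfrac12v^\top\hat Hv+R(v),\qquad \lambda(v)=\log\frac{f_J(\hat\phi_J+v)}{f_J(\hat\phi_J)}.$$
On the unit ball $\mathcal B$ we have $cnI\preceq\nabla^2V\preceq CnI$, and $\lambda$ is $C$-Lipschitz. Hence $\int_{\mathcal B}e^{-V+\lambda}\ge(Cn)^{-k/2}$.

Outside $\mathcal B$, convexity gives $V(v)\ge cn|v|$, and (A3) gives $\lambda\le Ck$. Integrating in polar coordinates, with $\operatorname{vol}\mathcal B\le(C/k)^{k/2}$ and $t^{k-1}\le e^{k(t-1)}$ for $t\ge1$, gives
$$\frac{\int_{\mathcal B^c}e^{-V+\lambda}}{\int_{\mathcal B}e^{-V+\lambda}}\le(Cn/k)^{k/2}e^{-cn}\le e^{-cn/2},$$
because $k/n$ is small. The same bound holds for the integrand $e^{-v^\top\hat Hv/2}$. Let $P$ be $N(0,\hat H^{-1})$ conditioned on $\mathcal B$. We have shown that
$$\Delta(J)=\log E_Pe^{\lambda-R}+O(e^{-cn}).$$

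**Entropy comparison.** Let $Q\propto e^{-V}\mathbf 1_{\mathcal B}$ and $\mathcal K=\mathrm{KL}(P\|Q)$. Since $dP/dQ=e^RE_Pe^{-R}$,
$$\log E_Pe^{\lambda-R}=-E_PR+\mathcal K+\log E_Qe^\lambda,\qquad \mathcal K\le\frac CnE_P|\nabla R|^2.$$
Herbst's bound gives $\log E_Qe^{\pm\lambda}\le\pm E_Q\lambda+C/n$. The entropy inequality $-E_P\lambda\le\mathcal K+\log E_Qe^{-\lambda}$ then gives $E_Q\lambda\le E_P\lambda+\mathcal K+C/n$. Using Jensen's inequality for the lower bound, we obtain
$$-Ce^{-cn}\le\Delta(J)-E_P(\lambda-R)\le\frac Cn\big(1+E_P|\nabla R|^2\big).\tag{8}$$

**Part (a).** We have $R(v)=\sum_ir_i(x_i^\top v)$, where $r_i$ is the remainder of the quadratic Taylor expansion of $b$ at $x_i^\top\hat\phi_J$. By (A1),
$$|r_i(t)+r_i(-t)|\le Bt^4/12,\qquad |r_i'(t)|\le Bt^2/2.$$
The measure $P$ is symmetric, and (2) gives $|\nabla R|^2\le Cn\sum_ir_i'(x_i^\top v)^2$. Therefore
$$|E_PR|+\frac1nE_P|\nabla R|^2\le C\sum_iE_P(x_i^\top v)^4\le C\sum_i\big(x_{iJ}^\top\hat H^{-1}x_{iJ}\big)^2\le\frac{C\nu k^2}{n}.$$
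The last step uses $|x_{iJ}|^4\le k\sum_{j\in J}x_{ij}^4$.

Next, $|E_P\lambda|\le CE_P|v|\le C\sqrt{k/n}$. For a smooth prior, symmetry removes the linear term and $|E_P\lambda|\le Ck/n$. Since $\nu\ge c$ by (2), inequality (8) proves the stated bounds.

Finally, suppose $\log p=O(\sqrt n)$. With probability tending to one, $\max|x_{ij}|\le t:=C\sqrt L$. Lemma 1 for singletons, with $d=2L$, gives $\sum_ix_{ij}^4=t^4|\psi(Xe_j/t)|^2\le C(n+L^2)$ for all $j$. So $\nu=O_P(1)$.

**Part (b).** We may now take $d\to\infty$ with $d=o(n)$. Since $\phi^*=0$ belongs to every model, (7) gives $\max_J|\hat\phi_J|=o(1)$. Thus $\sum_i|x_i^\top\hat\phi_J|=o(n)$, uniformly in $J$.

For the logistic family, $b''''(t)\le-\frac18+C|t|$. Also $x_{iJ}^\top\hat H^{-1}x_{iJ}\asymp k/n$ for every $i$. Hence $E_P(x_i^\top v)^4\asymp(k/n)^2$ and $E_P|x_i^\top v|^5\le C(k/n)^{5/2}$. By symmetry of $P$,
$$-E_PR\ge\sum_iE_P\Big[(x_i^\top v)^4\Big(\frac1{192}-C|x_i^\top\hat\phi_J|-C|x_i^\top v|\Big)\Big]\ge\frac{ck^2}{n}.$$
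Now (8) gives $\Delta(J)\ge(ck^2-Ck)/n$, which proves (b). ∎

**Remark.** Inequality (8) uses only bounded MLEs, Hessian bounds on $\mathcal B$, and the bounds on $\lambda$. For fixed $q$, these hold under the hypotheses of [7, Theorem 1], by [7, Lemma 1]. That lemma also gives $|R|\le Cn|v|^3$ and $|\nabla R|\le Cn|v|^2$. So, for every family treated there, (8) improves $\sqrt{L/n}$ to $n^{-1/2}$. With bounded covariates and a smooth prior, the proof of (a) gives $O(1/n)$ for every family, because the linear predictors are then bounded on $\mathcal B$.

## 5. Proof of Theorem 2

In case (b), Laplace errors of size $s^2/n$ can far exceed the penalty for one variable. We therefore compare marginal likelihoods directly, after integrating out the coordinates that two models share.

Fix $\tau\in\{0,1\}$, put $\zeta=\min(\alpha,1)/32$, and subtract a constant from $\ell$ so that $\ell(\phi^*)=0$. Apply Lemma 1 twice: to all sparse vectors with $d=4qL$, and to $\mathcal T=\{S\}$ with $d_S=s+\log n$ in place of $d$. Both events have probability tending to one. We assume (A1) until Section 5.6, and we use that $\Lambda d/n\to0$ and $\Lambda=n^{o(1)}$.

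Write $H=H(\phi^*)$, $|v|_H^2=v^\top Hv$ and $\delta=\phi-\phi^*$. For sparse $v$, (2) and (6) give $\sqrt n|v|+|Xv|\le C|v|_H$.

### 5.1 A strongly convex potential

Let $T\supseteq S$ with $|T|\le2q$. Since $|b''(t)-b''(t')|\le B\min(1,|t-t'|)$, (5) and (6) give a deterministic $r\in[1/\Lambda,1]$ such that, for large $n$,
$$(1-\zeta)H_T\preceq H_T(\phi^*+\delta)\preceq(1+\zeta)H_T\qquad(\delta\in\mathbb R^T,\ |\delta|\le r).\tag{9}$$
Choose $a=cr\sqrt n$ so that $|X\delta|\le2a$ implies $|\delta|\le r$ for sparse $\delta$. Define
$$U(z)=\sum_i\{b(\eta_i+z_i)-b(\eta_i)-y_iz_i\}+B(|z|-a)_+^2,\qquad V(\phi)=U(X\delta).$$
Thus $V=-\ell$ wherever $|X\delta|\le a$.

The function $(|z|-a)_+^2$ is convex and has a $2$-Lipschitz gradient. Its Hessian is at least $I$ where $|z|\ge2a$. Since $BX^\top X\succeq H$, almost everywhere on $\mathbb R^T$ we have
$$(1-\zeta)H_T\preceq\nabla^2V\preceq\Lambda nI.\tag{10}$$
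The upper bound implies, for $\phi\in\mathbb R^T$ and $D\subseteq T$,
$$\int_{\mathbb R^D}e^{-V(\phi+v)}\,dv\ge e^{-V(\phi)}(\Lambda n)^{-|D|/2}.\tag{11}$$

If $\tau=1$, let $\mu_T$ be the probability measure proportional to $e^{-V}$ on $\mathbb R^T$. If $\tau=0$, let it be the point mass at the minimizer of $V$ on $\mathbb R^T$. Put $d_T=d$ for $T\ne S$. By (4) and (10),
$$\langle\nabla V(\phi),\delta\rangle\ge cn|\delta|^2-C\sqrt{Bnd_T}\,|\delta|.$$
Integration by parts, or the first-order condition when $\tau=0$, gives
$$E_{\mu_T}\big[|\delta|^2\langle\nabla V,\delta\rangle\big]=\tau(|T|+2)E_{\mu_T}|\delta|^2.$$
Combining these with Hölder's inequality yields
$$\big(E_{\mu_T}|\delta|^4\big)^{1/4}\le\Lambda\sqrt{d_T/n}.\tag{12}$$

Define
$$Z_1(J)=\int_{\mathbb R^J}e^{-V},\qquad Z_0(J)=n^{-|J|/2}\max_{\mathbb R^J}e^{-V}.$$
Where $|X\delta|\le a$, we have $f_J(\phi)\asymp f_J(0)$. Elsewhere, (7) gives $\ell\le-n/\Lambda$. Hence every model satisfies
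$$m_\tau(J)\le Cf_J(0)^\tau Z_\tau(J)+e^{-n/\Lambda}.\tag{13}$$
For a model $T\supseteq S$, (12) shows that a ball $\{|\delta|\le\Lambda\sqrt{d_T/n}\}$ carries at least half of the mass of $\mu_T$. On this ball $V=-\ell$. Restricting to it, and using (11) at $\phi^*$, gives
$$m_\tau(T)\ge cf_T(0)^\tau Z_\tau(T)\ge n^{-C|T|}.\tag{14}$$

### 5.2 Comparing a model with the true model

Put
$$\mu=\mu_S,\qquad\bar\phi=E_\mu\phi,\qquad\bar\delta=\bar\phi-\phi^*,\qquad g=-E_\mu\nabla U(X\delta)\in\mathbb R^n.$$
The vector $g$ is the mean residual under the true model. Since $E_\mu\nabla_SV=0$, we have $X_S^\top g=0$. For $A\subseteq S^c$ with $|A|\le q$, define
$$G_A=\sup\{g^\top Xv:\ v\in\mathbb R^{S\cup A},\ |v|_H\le1\}.$$
In particular $G_\emptyset=0$.

**Lemma 3.** Let $A=J\setminus S$ and $D=S\setminus J$ have sizes $k$ and $k'$. Then
$$\frac{Z_\tau(J)}{Z_\tau(S)}\le\Lambda^{k+k'}n^{(k'-k)/2}\exp\left\{\frac{G_A^2}{2(1-2\zeta)}-cn|\bar\phi_D|^2\right\}.$$

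No error term in this bound grows with $|J\cap S|$.

*Proof.* Completing the square shows that, for $v\in\mathbb R^{S\cup A}$,
$$g^\top Xv-\frac{1-\zeta}2|v|_H^2\le\frac{G_A^2}{2(1-2\zeta)}-cn\big(|v_D|^2+|v_A|^2\big).\tag{15}$$
Let $\tau=0$ and $\phi\in\mathbb R^J$. By (10), $V(\bar\phi)-V(\phi)$ is at most the left side of (15) at $v=\phi-\bar\phi$. Since $v_D=-\bar\phi_D$, the claim follows.

Let $\tau=1$. For $t\in\mathbb R^{D\cup A}$ define
$$e^{-\Phi(t)}=\int_{\mathbb R^{S\cap J}}e^{-V(w+t)}\,dw,\qquad \mathcal Q(t)=\min_{w\in\mathbb R^{S\cap J}}|w+t|_H^2.$$
The quadratic form $|w+t|_H^2-\mathcal Q(t)$ is nonnegative, hence convex. So (10) shows that $V(w+t)-\frac{1-\zeta}2\mathcal Q(t)$ is jointly convex. Marginals of log-concave functions are log-concave (Prékopa [14]), so $\Phi-\frac{1-\zeta}2\mathcal Q$ is convex. Thus
$$-\Phi(t)\le-\Phi(t')-\langle\nabla\Phi(t'),t-t'\rangle-\frac{1-\zeta}2\mathcal Q(t-t').$$

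Fix $t\in\mathbb R^A$, and take $t'=\phi_D\in\mathbb R^D$ with $\phi\sim\mu$. Differentiation under the integral gives $\nabla\Phi(t')=E_\mu[\nabla_{D\cup A}V\mid\phi_D]$. Hence
$$E\langle\nabla\Phi(t'),t\rangle=-g^\top Xt,\qquad E\langle\nabla\Phi(t'),t'\rangle=k',$$
where the second identity is integration by parts. Integrating (11) over $w$ gives $e^{-\Phi(t')}\le Z_1(S)(\Lambda n)^{k'/2}$. Now average over $t'$ and apply Jensen's inequality to $\mathcal Q$:
$$-\Phi(t)\le\log Z_1(S)+\frac{k'}2\log(\Lambda n)+k'+g^\top Xt-\frac{1-\zeta}2\mathcal Q(t-\bar\phi_D).$$

Choose $v=w+t-\bar\phi_D$ with $|v|_H^2=\mathcal Q(t-\bar\phi_D)$. Because $X_S^\top g=0$, we have $g^\top Xt=g^\top Xv$. So (15) bounds the last two terms. Integrating $e^{-\Phi(t)}$ over $t\in\mathbb R^A$ gives $Z_1(J)$ on the left and a factor $(C/n)^{k/2}$ on the right. ∎

It remains to show that, with probability tending to one,
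$$\sum_{A\subseteq S^c,\ |A|=k}e^{(1-5\zeta)G_A^2/2}\le\binom pke^{\zeta kL}\qquad(1\le k\le q),\tag{16}$$
$$\min_{j\in S}|\bar\phi_j|\ge\beta/2.\tag{17}$$

### 5.3 Proof of (16) and (17) in case (a)

Let $W=\operatorname{diag}(b''(\eta_i))$, and define $\rho$ by $-\nabla U(z)=\varepsilon-Wz-\rho(z)$. By (A1),
$$|\rho(z)|\le B|\psi(z)|+2B(|z|-a)_+\le B|\psi(z)|+2B|z|^2/a.$$
Put $\bar\rho=E_\mu\rho(X\delta)$. Using (3) on $\mathbb R^S$ and then (12), we get
$$g=\varepsilon-WX\bar\delta-\bar\rho,\qquad|\bar\rho|\le\Lambda d_S/\sqrt n.\tag{18}$$

Let $\mathcal V_A$ be the $H$-orthogonal complement of $\mathbb R^S$ in $\mathbb R^{S\cup A}$. It has dimension $k=|A|$ and depends only on $X$. Since $X_S^\top g=0$, the supremum defining $G_A$ may be restricted to $\mathcal V_A$. On that space the term $WX\bar\delta$ contributes nothing. Therefore
$$G_A\le N_A+C|\bar\rho|,\qquad N_A=\sup\{\varepsilon^\top Xv:\ v\in\mathcal V_A,\ |v|_H\le1\}.$$
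If $c_1$ is small enough, (18) gives, for large $n$,
$$|\bar\rho|^2\le L,\qquad G_A^2\le(1+\zeta)N_A^2+\zeta L.\tag{19}$$
This is the only place where $s^2\le c_1nL$ is used.

Condition on a design satisfying (2) and (3). As in Chen and Chen [4], the identity in (1), together with (9), gives a local Chernoff bound. For $v\in\mathbb R^{S\cup A}$ with $|v|_H=1$,
$$\Pr(\varepsilon^\top Xv\ge t\mid X)\le e^{-t^2/(2(1+\zeta))},\qquad0\le t\le t_*:=cr\sqrt n.\tag{20}$$
A $\zeta$-net of the unit sphere of $\mathcal V_A$ then gives $\Pr(N_A\ge t\mid X)\le(3/\zeta)^ke^{-(1-3\zeta)t^2/2}$ on the same range. Integrating this tail,
$$E\big[e^{(1-4\zeta)N_A^2/2}\mathbf 1\{N_A\le t_*\}\mid X\big]\le C^k.$$
On the event (4), every $N_A$ is at most $\Lambda\sqrt d\le t_*$. By Markov's inequality, outside a further event of probability at most $\sum_{k\ge1}(Ce^{-\zeta L/2})^k=o(1)$,
$$\sum_{|A|=k}e^{(1-4\zeta)N_A^2/2}\le\binom pke^{\zeta kL/2}\qquad(1\le k\le q).$$
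Together with (19), this proves (16).

For (17), put $v_j=H_S^{-1}e_j$, so that $|v_j|_H\le C/\sqrt n$. By (18) and $X_S^\top g=0$, we have $\bar\delta_j=(\varepsilon-\bar\rho)^\top Xv_j$. Now (19), (20) and a union bound give $\max_{j\in S}|\bar\delta_j|\le C\sqrt{L/n}$ with probability tending to one. This proves (17) when $C_1$ is large.

### 5.4 Proof of (16) and (17) in case (b)

Let $x_1\sim N(0,\Sigma)$. By case (a) and a subsequence argument, we may assume $s\ge\sqrt n$. Then $d_S\le2s$.

Let $\tilde X_A=X_A-X_S\Sigma_S^{-1}\Sigma_{SA}$. Its rows are i.i.d. centered Gaussian vectors with a nonsingular covariance $\tilde\Sigma_A$, and it is independent of $(X_S,y)$. The vector $g$ is a function of $(X_S,y)$. If $g=0$, then (16) is trivial. Otherwise, conditionally on $(X_S,y)$,
$$\chi_A^2:=|\tilde\Sigma_A^{-1/2}\tilde X_A^\top g|^2/|g|^2$$
is chi-squared with $k$ degrees of freedom. For $v\in\mathbb R^{S\cup A}$,
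$$g^\top Xv=g^\top\tilde X_Av_A\le|g|\,\chi_A\,(v_A^\top\tilde\Sigma_Av_A)^{1/2}.$$

Put $\sigma^2=Eb''(\eta_1)\ge c$. The fourth moments of $\varepsilon_i$ are bounded, so $|\varepsilon|^2=n\sigma^2(1+o_P(1))$. Since $\nabla U$ is $3B$-Lipschitz, (12) gives $|g-\varepsilon|\le3BE_\mu|X\delta|=o(\sqrt n)$. Thus $|g|^2=n\sigma^2(1+o_P(1))$.

The first bound in (2) also applies to the sub-Gaussian rows $\sqrt{b''(\eta_i)}\,x_i$. With (6), it gives, with probability tending to one and uniformly in $A$ and $v$,
$$(1+o(1))|v|_H^2\ge nE\big[b''(\eta_1)(x_1^\top v)^2\big]\ge n\sigma^2v_A^\top\tilde\Sigma_Av_A.$$
Hence, with probability tending to one, $G_A^2\le(1+\zeta)\chi_A^2$ for all $A$. Since $Ee^{(1-4\zeta)\chi_A^2/2}=(4\zeta)^{-k/2}$, Markov's inequality gives (16) as before.

For (17) we use rotation invariance, as in the analysis of the logistic MLE in [15]. Put $Y=X_S\Sigma_S^{-1/2}$, $\theta^*=\Sigma_S^{1/2}\phi^*$ and $\bar\theta=\Sigma_S^{1/2}\bar\phi$. Let $O$ be an orthogonal matrix fixing $\theta^*$. Replacing $Y$ by $YO^\top$ preserves $\eta$ and the law of $(Y,y)$, and it sends $\bar\theta$ to $O\bar\theta$. So we can write
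$$\bar\theta=(1+t)\theta^*+w,\qquad w\perp\theta^*,$$
where $w$ is spherically symmetric in $(\theta^*)^\perp$.

By (12), $|t||\theta^*|+|w|\le C\sqrt{s/n}$. Since $|\theta^*|\ge c\sqrt s\,\beta$, we get $|t|\le C/(\sqrt n\,\beta)\to0$. Concentration on the sphere and a union bound give, with probability tending to one,
$$\max_{j\in S}|(\Sigma_S^{-1/2}w)_j|\le C|w|\sqrt{L/s}\le C\sqrt{L/n}.$$
Thus $|\bar\phi_j-(1+t)\phi_j^*|\le C\sqrt{L/n}$ for all $j\in S$. This proves (17) when $C_1$ is large.

### 5.5 Summing over models

Let $\vartheta=\{(1-2\zeta)(1-5\zeta)\}^{-1}$, so that $1\le\vartheta\le1+14\zeta\le2$. For nonnegative numbers, $\sum a_A^\vartheta\le(\sum a_A)^\vartheta$. (A related fractional-moment step appears in [12].) So (16) gives
$$\sum_{|A|=k}\exp\frac{G_A^2}{2(1-2\zeta)}\le\binom pke^{16\zeta kL}\le\binom pke^{\alpha kL/2}.$$
This also holds for $k=0$. There are at most $e^{k'L}$ sets $D\subseteq S$ of size $k'$. By (17), each has $n|\bar\phi_D|^2\ge C_1k'L/4$. For large $C_1$, Lemma 3, (A3) and (M) therefore give
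$$\sum_{J\ne S}\frac{\pi(J)f_J(0)^\tau Z_\tau(J)}{\pi(S)f_S(0)^\tau Z_\tau(S)}\le\sum_{(k,k')\ne(0,0)}\big(\Lambda e^{-\alpha L/2}\big)^k\big(\Lambda e^{-L}\big)^{k'}\longrightarrow0.$$
Finally, apply (13) and (14). By (M), the additive terms in (13) contribute at most $e^{CqL-n/\Lambda}\to0$ in total. This proves cases (a) and (b).

### 5.6 The Poisson case

Here $b(t)=e^t$. Put $t_n=C\sqrt{\log n}$ with $C$ large. With probability tending to one, $\max_i\eta_i\le t_n-1$. Given such a design, the event $\mathcal E=\{\max_iy_i\le e^{t_n}\}$ has probability at least $1-n\exp(-e^{t_n-1})\to1$.

Fix a $C^2$ function $h$ on $[0,\infty)$ such that $h(t)=e^t$ near $0$, $1\le h(t)\le e^t$, and $h,h',h''$ are bounded. Let $\tilde b=b$ on $(-\infty,t_n]$, and extend it by $\tilde b''(t)=e^{t_n}h(t-t_n)$. Then $\tilde b\le b$, and $\tilde b$ satisfies (A1) with $B=Ce^{t_n}=n^{o(1)}$. Also $\min_{[-t,t]}\tilde b''\ge e^{-t}$, uniformly in $n$.

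For every real $z$,
$$E\big[e^{zy_i}\mathbf 1\{y_i\le e^{t_n}\}\mid X\big]\le e^{\tilde b(\eta_i+z)-\tilde b(\eta_i)}.$$
If $\eta_i+z\le t_n$, this follows from the Poisson moment generating function. Otherwise write $z=t_n-\eta_i+z'$ with $z'>0$. Then use $z'y_i\le z'e^{t_n}$ and $\tilde b(t_n+z')\ge e^{t_n}(1+z')$.

The proof of case (a) uses the conditional law of $y$ only through (1), as an upper bound in Chernoff estimates. It therefore applies to the function $\tilde\ell$ built from $\tilde b$, once all events are intersected with $\mathcal E$. We have $\Lambda=n^{o(1)}$, so the hypotheses of (c) give $\Lambda d/n\to0$ and $\Lambda d_S^2/n\to0$. The latter gives (19). The constant $C_1$ in Sections 5.3 and 5.5 does not depend on $B$.

It remains to check (13), and (14) for $T=S$, with the true likelihood. Inequality (13) holds because $\ell\le\tilde\ell$, with equality at $\phi^*$. Inequality (14) uses only the ball $|\delta|\le\Lambda\sqrt{d_S/n}$. With probability tending to one, $\max_i|x_{iS}|\le C\sqrt{s\log n}$. Then $\max_i|x_i^\top\delta|=o(1)$ on that ball, so $\ell=\tilde\ell$ there. This proves case (c). ∎

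## 6. Proof of Theorem 3

It is classical that likelihood asymptotics can break down when the dimension exceeds $\sqrt n$; see [13, 6]. In the two-group design, the $s-1$ small coefficients act only on the group $\xi_i=1$. Fitting them biases that group's intercept, and the null variable $x_2$ picks up the bias. We now quantify this for both procedures.

Use the construction of Section 5.1, the definition of $g$, and (18). None of these requires $s^2\le c_1nL$. Put $T=S\cup\{2\}$ and $\xi=Xe_2$. Here $d_S\asymp s$, so
$$E_\mu|\delta|^4\le C(s/n)^2,\qquad|\bar\rho|\le Cs/\sqrt n.$$
We show that $|g^\top\xi|\ge cs$ with probability tending to one.

**Step 1: reduction to the remainder.** We have $H(e_1)=b''(1)X^\top X$. By (2), (5) and $|\phi^*-e_1|\to0$,
$$\|n^{-1}H_T-b''(1)I\|_{\rm op}\to0.\tag{21}$$
The vector $v=e_2-H_S^{-1}H_{S2}$ is $H$-orthogonal to $\mathbb R^S$, and (21) gives $|v-e_2|\to0$. Also $\varepsilon^\top Xv=O_P(\sqrt n)=o_P(s)$. Therefore
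$$g^\top\xi=g^\top Xv=\varepsilon^\top Xv-\bar\rho^\top Xv=-\bar\rho^\top\xi+o_P(s).\tag{22}$$

**Step 2: the quadratic term.** Put $z=X\delta$. The added term $B(|z|-a)_+^2$ in $U$ contributes at most $2B\sqrt n\,|z|^3/a^2\le Cn|\delta|^3$ in absolute value to $\xi^\top\rho(z)$. The $\mu$-expectation of this bound is $o(s)$.

The rest of $\rho_i(z)$ differs from $\frac12b'''(1)z_i^2$ by at most
$$Cz_i^2\big\{\min(1,|x_i^\top(\phi^*-e_1)|)+\min(1,|z_i|)\big\}.$$
By (5), these errors sum to at most
$$Cn|\delta|^2\big(|\phi^*-e_1|^{2/3}+|\delta|^{2/3}+d/n\big),$$
whose $\mu$-expectation is also $o(s)$.

Let $S'=S\setminus\{1\}$ and $n_-=\#\{i:\xi_i=-1\}=n/2+o_P(n)$. When $\xi_i=-1$ we have $z_i=\delta_1$. Hence, by (2), uniformly in $\delta\in\mathbb R^S$,
$$\sum_i\xi_iz_i^2=|X\delta|^2-2n_-\delta_1^2=n|\delta_{S'}|^2+o_P(n)|\delta|^2.$$
It follows that
$$\bar\rho^\top\xi=\tfrac12b'''(1)\,nE_\mu|\delta_{S'}|^2+o_P(s).\tag{23}$$

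**Step 3: the quadratic term has order $s$.** From $X_S^\top g=0$, (18) and (21),
$$X_S^\top\varepsilon=H_S\bar\delta+X_S^\top\bar\rho=b''(1)n\bar\delta+o(\sqrt{ns})$$
in Euclidean norm. Conditionally on $X$, the quadratic form $|X_{S'}^\top\varepsilon|^2$ has mean $\operatorname{tr}H_{S'}\ge cns$. Its variance is at most $C\|X_{S'}X_{S'}^\top\|_F^2\le Cn^2s$. Chebyshev's inequality gives, with probability tending to one,
$$E_\mu|\delta_{S'}|^2\ge|\bar\delta_{S'}|^2\ge cs/n.$$
For the logistic family $b'''(1)\ne0$. So (22) and (23) give $|g^\top\xi|\ge cs$.

**Step 4: the ratio.** By (10), for every real $t$,
$$E_\mu\{V(\phi)-V(\phi+te_2)\}\ge t\,g^\top\xi-Cnt^2.$$
For $\tau=0$, maximize over $t$. For $\tau=1$, apply Jensen's inequality in
$$\frac{Z_1(T)}{Z_1(S)}=\int_{\mathbb R}E_\mu e^{V(\phi)-V(\phi+te_2)}\,dt.$$
In both cases
$$\frac{Z_\tau(T)}{Z_\tau(S)}\ge cn^{-1/2}\exp\{c(g^\top\xi)^2/n\}\ge cn^{-1/2}e^{cs^2/n}.$$
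By (13) and (14), $m_\tau(J)\asymp f_J(0)^\tau Z_\tau(J)$ for $J=S$ and $J=T$. By (A3), $f_T(0)\asymp f_S(0)$. Since $s^2/n\to\infty$, the constant factor is absorbed by decreasing $c$ in the exponent. ∎

## 7. The model priors

**The EBIC.** Let $\pi(J)\propto p^{-\gamma|J|}$ with $\gamma\ge0$. Since $\binom pk\le p^k$, condition (M) holds whenever
$$\gamma\log p+\tfrac12\log n\ge\log p+\alpha L.$$
Such an $\alpha>0$ exists for large $n$ if $\gamma>1-1/(2\kappa)$.

**The prior of [5, 7].** Let $\pi(J)\propto\binom p{|J|}^{-\gamma}$, with $\gamma\ge0$, $s\ge1$ and $q\le\min(p/4,n)$. Then (M) holds if, for some $\alpha'>0$,
$$\gamma\log(p/s)+\tfrac12\log n\ge\log p+\alpha'L.$$
For bounded $s$, this again follows from $\gamma>1-1/(2\kappa)$.

To verify the claim, note that $\pi(J)/\pi(S)\le p^{\gamma k'}\{2(s+k)/p\}^{\gamma k}$ and $\binom pk\le(ep/k)^k$. So it suffices to bound, for $k\ge1$,
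$$\log(p/k)-\gamma\log\{p/\max(s,k)\}-\tfrac12\log n$$
by a negative multiple of $L$. If $k\le s$ or $\gamma\le1$, the expression is at most $-\alpha'L$. Otherwise it is at most $-\min(\gamma-1,\frac14)L$, because $L\le\log(p/k)+2\log n$.

Both priors satisfy $\pi(S\cup\{2\})/\pi(S)\ge p^{-\gamma}$, so Theorem 3 applies to both.

## References

1. R. F. Barber and M. Drton. High-dimensional Ising model selection with Bayesian information criteria. *Electron. J. Stat.* 9 (2015). arXiv:1403.3374.
2. R. F. Barber, M. Drton and K. M. Tan. Laplace approximation in high-dimensional Bayesian regression. In *Statistical Analysis for High-Dimensional Data*, Springer, 2016. arXiv:1503.08337.
3. S. G. Bobkov and M. Ledoux. From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities. *Geom. Funct. Anal.* 10 (2000).
4. J. Chen and Z. Chen. Extended BIC for small-$n$-large-$P$ sparse GLM. *Statist. Sinica* 22 (2012).
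5. J. Chen and Z. Chen. Extended Bayesian information criteria for model selection with large model spaces. *Biometrika* 95 (2008).
6. Y. Fan, E. Demirkaya and J. Lv. Nonuniformity of p-values can occur early in diverging dimensions. arXiv:1705.03604.
7. R. Foygel and M. Drton. Bayesian model choice and information criteria in sparse generalized linear models. arXiv:1112.5635.
8. M. Kasprzak, R. Giordano and T. Broderick. How good is your Laplace approximation of the Bayesian posterior? arXiv:2209.14992.
9. Anya Katsevich. The Laplace asymptotic expansion in high dimensions. arXiv:2406.12706.
10. Alexander Katsevich and Anya Katsevich. High-dimensional Laplace asymptotics up to the concentration threshold. arXiv:2602.23151.
11. J. Lee, M. Chae and R. Martin. Advances in Bayesian model selection consistency for high-dimensional generalized linear models. arXiv:2408.04359.
12. H. Li and X. Lu. Bernstein–von Mises theorem for sparse generalized linear models. arXiv:2605.27137.
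13. S. Portnoy. Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* 16 (1988).
14. A. Prékopa. On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34 (1973).
15. P. Sur and E. J. Candès. A modern maximum-likelihood theory for high-dimensional logistic regression. *Proc. Natl. Acad. Sci. USA* 116 (2019).
16. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
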